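\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\m}{\boldsymbol m}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fI}{\mathfrak I}
\newcommand{\K}{\mathscr K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Es}{\mathscr E_\sigma(\R^n)}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

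\begin{document}

\title[The operator Bernstein inequality for $n$-tuples]
{The operator Bernstein inequality for $n$-tuples of commuting
self-adjoint operators: sharp dependence on $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a bounded function on $\R^n$ with spectrum in the ball of radius
$\sigma$ about the origin. Nazarov and Peller proved that
$\|f(A_1,\dots,A_n)-f(B_1,\dots,B_n)\|\le
c_n\sigma\|f\|_{L^\infty}\max_j\|A_j-B_j\|$ for any two $n$-tuples of commuting
self-adjoint operators. The constant given by their proof is at least
exponential in $n$. We show that the best constant has exact order
$n^{3/2}/\log n$, and that this order is attained on matrices of size at
most $3^n$.

The upper estimate extends to quasicommutators, operator ideals and functions
of Besov class $B^1_{\infty,1}$. We also solve the problem for the trace norm,
where the exact order turns out to be $n$.
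\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

In this paper we find the order of growth of the constant in the main
inequality of Nazarov and Peller \cite{NP} for functions of $n$ commuting
self-adjoint operators.

A function $f$ on $\R$ is {\it operator Lipschitz} if
$\|f(A)-f(B)\|$ is bounded by a multiple of $\|A-B\|$ for all self-adjoint $A$
and $B$. Farforovskaya discovered that the ordinary Lipschitz condition does
not suffice for this; the survey \cite{AP2} describes the history. Peller
\cite{Pe1}, \cite{Pe2} proved that membership in $B^1_{\infty,1}(\R)$ does
suffice. His result rests on the {\it operator Bernstein inequality}
$$
\|f(A)-f(B)\|\le\const\sigma\|f\|_{L^\infty}\|A-B\|
$$
for bounded functions with spectrum in $[-\sigma,\sigma]$. Aleksandrov and
Peller \cite{AP1} showed that the best constant here is $1$.

The inequality was extended to pairs of commuting self-adjoint operators in
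\cite{APPS}, and to $n$-tuples $A=(A_1,\dots,A_n)$, $B=(B_1,\dots,B_n)$ in
Theorem 5.1 of \cite{NP}: if the spectrum of $f$ lies in
$\{\xi\in\R^n:|\xi|\le\sigma\}$, then
\begin{equation}\label{main}
\|f(A)-f(B)\|\le c_n\sigma\|f\|_{L^\infty}\max_{1\le j\le n}\|A_j-B_j\|.
\end{equation}
The Lipschitz, H\"older and ideal norm estimates of \cite{NP} all come from
\eqref{main} and its version for ideals. From now on $c_n$ denotes the
{\it best} constant in \eqref{main}.

The proof in \cite{NP} uses a decomposition into dyadic cubes. It involves a
factor $6^{2n}$ and derivatives of order $2n+2$. In the other direction, scalar
tuples give $c_n\ge\sqrt n$. We know of no published polynomial upper bound for
$c_n$. The results on commuting tuples in \cite{KPSS}, \cite{CMPS} and
\cite{CSZ} concern the classes $\bS_p$, $1<p<\infty$, and weak type estimates.
They apply neither to the operator norm nor to the trace norm.

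Our {\it main result} (Theorems \ref{upper} and \ref{lower}) is that
\begin{equation}\label{order}
c\,\frac{n^{3/2}}{\log(n+1)}\le c_n\le 6\,\frac{n^{3/2}}{\log(n+1)},
\qquad n\ge1,
\end{equation}
with an absolute constant $c>0$. It also determines the order of the constant
in the Schur multiplier representation (Theorem 4.1 of \cite{NP}), which is
$\sqrt n/\log n$. If the perturbation is measured by the Euclidean quantity
$\|\sum_j(A_j-B_j)^2\|^{1/2}$, the exact order is $n/\log n$. So the classical
Bernstein inequality, which does not depend on the dimension, has no such
analog in the operator norm.

The trace norm behaves differently. We prove in Theorem \ref{trace} that
$$
\|f(A)-f(B)\|_{\bS_1}\le\const\sigma\|f\|_{L^\infty}
\sum_{j=1}^n\|A_j-B_j\|_{\bS_1}
$$
with an absolute constant, and that the best constant in the trace norm version
of \eqref{main} has order $n$.

The lower estimate in \eqref{order} is the hardest part of the paper, and it
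uses ideas from quantum query complexity. For a Boolean function, the best
constant in a commutator estimate is essentially the adversary bound of
\cite{HLS}, which characterizes quantum query complexity \cite{Re},
\cite{LMRSS}. Ambainis and Belovs \cite{AB} found a partial Boolean function of
degree $O(\log n)$ whose adversary bound is at least $n^{1/3}$ up to logarithms.
Theirs is the closest earlier result known to us. Random polynomials were used
for related purposes in \cite{V} and \cite{BE}. Our problem requires a
polynomial that is bounded on a whole Euclidean ball, and it allows no loss of
an unbounded factor. We obtain such a polynomial from a random Riesz product.

Section \ref{prel} lists the known facts that we use. In \S\,\ref{intf} we
replace the dyadic construction of \cite{NP} with a single Gaussian integral,
and in \S\,\ref{upp} we deduce the upper estimates.

In \S\,\ref{wor} we show that a commutator estimate yields an approximation by
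special trigonometric polynomials, which we call words. In \S\,\ref{pert} we
prove that a certain random perturbation of a measure hardly changes the
integrals of words. We iterate this perturbation in \S\,\ref{riesz}, and
complete the proof of \eqref{order} in \S\,\ref{sharp}.

The last section, \S\,\ref{trs}, treats the trace norm. It does not depend on
\S\S\,\ref{wor}--\ref{sharp}.

\section{\bf Preliminaries}\label{prel}

Here we fix notation and state the results that we quote. The symbol $\const$
always denotes an absolute constant, $[X,Y]=XY-YX$, and Hilbert spaces are
separable.

\medskip

{\bf 2.1. Function spaces.} The spectrum of a bounded function is the support
of its Fourier transform. Let $\Es$ be the space of bounded functions with
spectrum in $\{|\xi|\le\sigma\}$. By Bernstein's inequality, the derivative of
$f\in\Es$ along any unit vector is bounded by $\sigma\|f\|_{L^\infty}$. If the
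spectrum of $f$ lies in a compact set $K$, then $f$ is entire and
\begin{equation}\label{PW}
|f(x+\ii y)|\le e^{h_K(y)}\|f\|_{L^\infty},\qquad
h_K(y)=\max_{\xi\in K}|(\xi,y)|,\quad x,y\in\R^n.
\end{equation}

As in \cite{NP}, we put
$\|f\|_{B^1_{\infty,1}}=\sum_{l\in\Z}2^l\|f_l\|_{L^\infty}$, where $f_l$ is
obtained from $f$ by the Fourier multiplier $w(2^{-l}|\xi|)$. Here $w\ge0$ is
smooth, is supported in $[1/2,2]$, and satisfies $\sum_lw(2^{-l}s)=1$ for
$s>0$. For $f\in B^1_{\infty,1}(\R^n)$ we have
$f(x)-f(y)=\sum_l(f_l(x)-f_l(y))$.

\medskip

{\bf 2.2. Double operator integrals.} Let $A$ and $B$ be $n$-tuples of
commuting self-adjoint operators with joint spectral measures $E_A$ and $E_B$.
We write $\fM$ for the space $\fM_{\R^n,\R^n}$ of Schur multipliers in
\cite{NP}. Suppose that
$$
\Psi(x,y)=\int a(x,\lambda)b(y,\lambda)\,d\lambda,\qquad
\sup_x\|a(x,\cdot)\|_{L^2}\sup_y\|b(y,\cdot)\|_{L^2}\le C.
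$$
Then $\|\Psi\|_\fM\le C$, and for every bounded operator $X$,
\begin{equation}\label{doi}
\iint\Psi\,dE_A\,X\,dE_B=\int a(A,\lambda)Xb(B,\lambda)\,d\lambda
\end{equation}
in the weak sense; see \cite{Pe1} and \cite[Ch.~II]{AP2}. The norm of this
transformer is at most $\|\Psi\|_\fM$ on every quasinormed ideal with
majorization property \cite[\S\,2]{NP}. Such ideals include $\bS_p$, $p\ge1$,
and the ideal of all bounded operators.

By Theorem 8.1 of \cite{NP}, if $f$ is bounded and
\begin{equation}\label{rep}
f(x)-f(y)=\sum_{j=1}^n(x_j-y_j)\Psi_j(x,y),\qquad\Psi_j\in\fM,
\end{equation}
and if $R$ and $A_jR-RB_j$, $1\le j\le n$, are bounded, then
\begin{equation}\label{quasi}
f(A)R-Rf(B)=\sum_{j=1}^n\iint\Psi_j\,dE_A\,(A_jR-RB_j)\,dE_B.
\end{equation}

\medskip

{\bf 2.3. Probabilistic inequalities.} Let $\gamma=(\gamma_j)$ be a standard
Gaussian vector. If $u$ is a real function with Lipschitz constant $L$, then
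\begin{equation}\label{gauss}
\E|u(\gamma)-\E u(\gamma)|^2\le L^2,\qquad
\E e^{u(\gamma)}\le e^{\E u(\gamma)+L^2/2}.
\end{equation}
Hoeffding's inequality says that the average of $N$ independent centered
variables with values in $[-1,1]$ exceeds $s$ in modulus with probability at
most $2e^{-Ns^2/2}$. These facts can be found in \cite{BLM}. Finally, for
matrices $X_j$ of size $d_1\times d_2$ we have \cite[Theorem 4.1.1]{T}
\begin{equation}\label{tropp}
\E\Big\|\sum\gamma_jX_j\Big\|\le\sqrt{2v\log(d_1+d_2)},\quad
v=\max\Big\{\Big\|\sum X_jX_j^*\Big\|,\Big\|\sum X_j^*X_j\Big\|\Big\}.
\end{equation}

\section{\bf A Gaussian integral formula}\label{intf}

In this section we construct a representation \eqref{rep} in which the norms
of the $\Psi_j$ are controlled by the Gaussian width of the spectrum of $f$.
The idea is to write $f$ as a Gaussian average of another function $g$. Although
$g$ may be large, only its local mean square enters the estimate. This is the
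source of the logarithmic gain.

\begin{thm}\label{formula}
Let $K$ be a compact subset of $\{|\xi|\le\sigma\}$, and let $\omega>0$ satisfy
$\omega\ge\E h_K(\gamma)$. Every bounded function $f$ with spectrum in $K$ has
a representation \eqref{rep} with
$$
\|\Psi_j\|_\fM\le\frac{3\omega}{\log(1+\omega/\sigma)}\|f\|_{L^\infty},
\qquad1\le j\le n.
$$
In particular, for $f\in\Es$ one can achieve
$\|\Psi_j\|_\fM\le\dfrac{6\sqrt n}{\log(n+1)}\,\sigma\|f\|_{L^\infty}$.
\end{thm}

\Pf Assume that $\|f\|_{L^\infty}=1$, and put
$$
u=\frac\omega\sigma,\qquad s=\frac{\log(1+u)}{2\omega},\qquad
g(x)=\E f(x+\ii s\gamma).
$$
The function $g$ is bounded by \eqref{PW}. If $\gamma'$ is an independent copy
of $\gamma$, the distribution of $\gamma+\ii\gamma'$ is invariant under
multiplication by unimodular numbers. The mean value property therefore gives
$\E g(x+s\gamma)=f(x)$.

Apply \eqref{PW} to the directional derivatives of $f$, and \eqref{gauss} to
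$sh_K$. We find that the Lipschitz constant of $g$ is at most
$\sigma\E e^{sh_K(\gamma)}\le\sigma e^{s\omega+s^2\sigma^2/2}$. Now apply the
first inequality in \eqref{gauss} to the real and imaginary parts of
$g(x+s\gamma)$. Since $\log^2(1+u)\le u^2/(1+u)$ and $s\sigma\le1/2$,
\begin{equation}\label{msq}
\E|g(x+s\gamma)|^2\le1+2s^2\sigma^2(1+u)e^{s^2\sigma^2}
\le1+\tfrac12e^{1/4}<2.
\end{equation}

Let $\varphi$ and $\psi$ be the positive square roots of the densities of
$s\gamma$ and $\gamma/(2s)$. The unitary Fourier transform maps $\varphi$ to
$\psi$. Put $\varphi_x(t)=\varphi(t-x)$ and
$$
a(x,\xi)=(2\pi)^{-n/2}\int g(t)\varphi_x(t)e^{-\ii(t,\xi)}\,dt.
$$
By \eqref{msq}, $\|a(x,\cdot)\|_{L^2}\le\sqrt2$ for every $x$. By Plancherel's
theorem,
\begin{align*}
f(x)-f(y)&=\int g\,(\varphi_x+\varphi_y)(\varphi_x-\varphi_y)\,dt\\
&=\int\big(a(x,\xi)+a(y,\xi)\big)
\big(e^{\ii(x,\xi)}-e^{\ii(y,\xi)}\big)\psi(\xi)\,d\xi.
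\end{align*}
Hence \eqref{rep} holds with
\begin{equation}\label{Psi}
\Psi_j(x,y)=\ii\int_0^1\!\!\int\big(a(x,\xi)+a(y,\xi)\big)
e^{\ii\tau(x,\xi)}e^{\ii(1-\tau)(y,\xi)}\xi_j\psi(\xi)\,d\xi\,d\tau.
\end{equation}
This is a sum of two functions of the form considered in Subsection 2.2. Since
$\|\xi_j\psi\|_{L^2}=1/(2s)$, we get $\|\Psi_j\|_\fM\le\sqrt2/s$, which proves
the first assertion. For the ball, take $\omega=\sigma\sqrt n$ and note that
$2\log(1+\sqrt n)\ge\log(n+1)$. $\bl$

\section{\bf Upper estimates}\label{upp}

We now pass from functions to operators. It is convenient to treat
quasicommutators at once; differences correspond to $R=I$.

\begin{thm}\label{upper}
Let $f\in\Es$, let $A$ and $B$ be $n$-tuples of commuting self-adjoint
operators, and let $R$ be a bounded operator. Suppose that the operators
$R_j=A_jR-RB_j$ belong to a quasinormed ideal $\fI$ with majorization property.
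Then
\begin{equation}\label{up1}
\|f(A)R-Rf(B)\|\le\frac{6\sqrt n}{\log(n+1)}\,\sigma\|f\|_{L^\infty}
\Big(\E\Big\|\sum_j\gamma_jR_j\Big\|^2\Big)^{1/2}.
\end{equation}
If $\fI$ is normed, then also
\begin{equation}\label{up2}
\|f(A)R-Rf(B)\|_\fI\le\frac{6\sqrt n}{\log(n+1)}\,\sigma\|f\|_{L^\infty}
\sum_j\|R_j\|_\fI.
\end{equation}
In particular, $c_n\le6n^{3/2}/\log(n+1)$.
\end{thm}

\Pf Inequality \eqref{up2} follows from \eqref{quasi} and Theorem
\ref{formula}. To prove \eqref{up1}, let $\|f\|_{L^\infty}=1$, substitute
\eqref{Psi} in \eqref{quasi}, use \eqref{doi}, and sum over $j$ under the
integral sign. For unit vectors $u$ and $v$, this bounds
$|((f(A)R-Rf(B))u,v)|$ by
$$
\int\big(\|a(A,\xi)^*v\|+\|a(B,\xi)u\|\big)
\Big\|\sum_j\xi_jR_j\Big\|\psi(\xi)\,d\xi.
$$
By the spectral theorem, each of the two functions in parentheses has $L^2$
norm at most $\sqrt2$. The Cauchy--Schwarz inequality bounds the integral by
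$\sqrt2\,s^{-1}(\E\|\sum\gamma_jR_j\|^2)^{1/2}$. $\bl$

\begin{cor}\label{besov}
Inequalities \eqref{up1} and \eqref{up2} hold for $f\in B^1_{\infty,1}(\R^n)$
with $2\|f\|_{B^1_{\infty,1}}$ in place of $\sigma\|f\|_{L^\infty}$.
\end{cor}

\Pf Apply the theorem to $f_l$ with $\sigma=2^{l+1}$ and sum over $l$. $\bl$

\section{\bf Commutator estimates and words}\label{wor}

For the lower estimate we work on the torus $\T^N$, where $N$ will be the
integer part of $n/2$. Its normalized Haar measure is denoted by $\m$. The
degree of $z^\alpha$, $\alpha\in\Z^N$, is $|\alpha|=\sum|\alpha_j|$. We identify
a bounded function with the operator of multiplication by it.

Let $\K=\bigoplus_{j=1}^N(\K_j\oplus\K_j')$ be a finite-dimensional Hilbert
space. For $z\in\T^N$, let $Z(z)$ be the unitary operator that equals $z_j$ on
$\K_j$ and $\bar z_j$ on $\K_j'$. A {\it word of length} $k\ge1$ is a function
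\begin{equation}\label{word}
g(z)=\big((Z(z)D)^{k-1}Z(z)a,b\big),
\end{equation}
where $\K$ is any such space, $D$ is a contraction on $\K$, and
$\|a\|,\|b\|\le1$. The constant $\one$ is the word of length $0$. A word of
length $k$ is a trigonometric polynomial of degree at most $k$ and is bounded
by $1$. For a real measure $\lambda$ on $\T^N$ we put
$$
\|\lambda\|_T=\sup\Big\{\Big|\int g\,d\lambda\Big|:
g\text{ is a word of length at most }T\Big\}.
$$

The next theorem says that if a function with a good commutator estimate
distinguishes two measures, then so do short words. It is an averaged form of
the known passage from the adversary bound to a quantum algorithm. The proof
adapts the construction of \cite{BY} and \cite{BJY}, which is also the
realization argument of \cite{Ag}.

\begin{thm}\label{words}
Let $\mu$ and $\nu$ be finitely supported probability measures on $\T^N$, let
$\rho=(\mu+\nu)/2$, and let $F$ be a function with values in $[-1,1]$. Suppose
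that
\begin{equation}\label{kappa}
\|[F,X]\|\le\varkappa\max_j\|[z_j,X]\|
\end{equation}
for all self-adjoint operators $X$ on $L^2(\rho)$. Then for every positive
integer $T$,
$$
\int F^2d\nu\le2\int F^2d\mu+T\|\nu-\mu\|_T+3\sqrt{\varkappa/T}.
$$
\end{thm}

\Pf On self-adjoint operators, the real linear functional
$X\mapsto(\ii[F,X]\one,\one)$ is bounded by
$\varkappa\max_j\|X-\bar z_jXz_j\|$. By the Hahn--Banach theorem, it equals
$\sum_j\trace S_j(X-\bar z_jXz_j)$ for some self-adjoint $S_j$ with
$\sum\|S_j\|_{\bS_1}\le\varkappa$. In terms of kernels with respect to $\rho$,
this means that
$$
\ii\big(F(w)-F(z)\big)=\sum_j(1-z_j\bar w_j)S_j(z,w),\qquad
z,w\in\operatorname{supp}\rho.
$$
Separating positive and negative eigenvalues, write
$S_j(z,w)=(a_j(z),a_j(w))-(b_j(z),b_j(w))$, where $a_j$ and $b_j$ take values
in finite-dimensional spaces $\K_j$ and $\K_j'$, and
$\int(\|a_j\|^2+\|b_j\|^2)\,d\rho=\|S_j\|_{\bS_1}$. Put
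$$
v(z)=\bigoplus_j\big(a_j(z)\oplus z_jb_j(z)\big),\qquad
p=\frac{1+\ii F}{\sqrt2}.
$$
Then $\int\|v\|^2d\rho\le\varkappa$, and the identity above becomes
$$
p(z)\overline{p(w)}+\big(v(z),v(w)\big)
=\overline{p(z)}p(w)+\big(Z(z)v(z),Z(w)v(w)\big).
$$
So there is a unitary operator $V$ on $\C\oplus\K$ that maps
$\overline{p(z)}\oplus Z(z)v(z)$ to $p(z)\oplus v(z)$ for all
$z\in\operatorname{supp}\rho$. Write
$V(\lambda\oplus y)=(\beta\lambda+(y,b))\oplus(\lambda a+Dy)$. Then
$\|a\|,\|b\|,\|D\|\le1$ and
\begin{equation}\label{defect}
|(y,b)|^2=\|y\|^2-\|Dy\|^2,\qquad y\in\K.
\end{equation}

The functions $\varphi=p/\bar p$ and $u=Zv/\bar p$ satisfy
$\varphi=\beta+(u,b)$ and $u=Za+ZDu$. Iteration gives
$$
\varphi=\varphi_k+\big((ZD)^ku,b\big),\qquad
\varphi_k=\beta+\sum_{l=0}^{k-1}\big((ZD)^lZa,b\big).
$$
By \eqref{defect}, the series $\sum_k|\varphi-\varphi_k|^2$ telescopes, and its
sum is at most $\|u\|^2\le2\|v\|^2$. Hence
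$\int|\varphi-\varphi_k|^2d\rho\le2\varkappa/T$ for some $k\le T$. Since
$\varphi_k-\beta$ is a sum of $k$ words of length at most $T$,
$$
\Big|\int\varphi\,d(\nu-\mu)\Big|\le T\|\nu-\mu\|_T+2\sqrt{2\varkappa/T}.
$$
The result follows because $1-\re\varphi=2F^2/(1+F^2)$ lies between $F^2$ and
$2F^2$. $\bl$

\section{\bf Random perturbations of a measure}\label{pert}

In this section we show that a random polynomial of logarithmic degree is
almost orthogonal to all words of length up to a small multiple of $N$. We need
this for a wide class of measures. Here and in the next section, $N$ is larger
than a sufficiently large absolute constant, and
$$
r=10^{-3},\qquad\delta=N^{-20},\qquad d=\lceil200\log N\rceil,\qquad
T=\lfloor r^2N\rfloor.
$$

For $J=(j_1,\dots,j_d)\in\{1,\dots,N\}^d$, put $z_J=z_{j_1}\cdots z_{j_d}$. We
write $\Av$ for the average over all $J$. With independent standard Gaussian
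variables $\gamma_J$, $\gamma_J'$, define
$$
G(z)=N^{-d/2}\sum_J(\gamma_J+\ii\gamma_J')z_J,\qquad h=\re G.
$$
Put $z\bar w=(z_1\bar w_1,\dots,z_N\bar w_N)$ and
$\theta(\zeta)=N^{-1}\sum\zeta_j$. Then
\begin{equation}\label{cov}
\E\,h(z)h(w)=\re\big(\theta(z\bar w)^d\big).
\end{equation}

Let $\|G\|_*$ be the maximum of $|G|$ on the ball
$\{z\in\C^N:|z|\le\sqrt N\}$, which contains $\T^N$. We have
\begin{equation}\label{sup}
\PP\big\{\|G\|_*>5\sqrt{N\log d}\big\}\le e^{-N}\qquad\text{and}\qquad
\E\|G\|_*\le N.
\end{equation}
Indeed, by homogeneity, $|G|\le e\|G\|_*$ on the ball of radius
$(1+1/d)\sqrt N$. By Cauchy's estimate, the Lipschitz constant of $G$ on the
original ball is at most $ed\|G\|_*/\sqrt N$. So $\|G\|_*$ is at most twice the
maximum of $|G|$ on a net of mesh $\sqrt N/(2ed)$, and there is such a net with
at most $(12d)^{2N}$ points. At each point, $\PP\{|G(z)|>u\}\le e^{-u^2/2}$.
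Thus $\PP\{\|G\|_*>u\}\le(12d)^{2N}e^{-u^2/8}$, which gives \eqref{sup}.

Let $P_r(\zeta)=\sum_\alpha r^{|\alpha|}\zeta^\alpha$ be the Poisson kernel of
$\T^N$.

\medskip

{\bf Definition.} A finite positive measure $\nu$ on $\T^N$ is called
{\it spread} if
$$
\iint P_r(z\bar w)\,d\nu(z)d\nu(w)\le N^8\quad\text{and}\quad
\iint P_{2r}(z\bar w)^2\,d\nu(z)d\nu(w)\le e^{10r^2N}.
$$

\begin{thm}\label{step}
If $\nu$ is a spread measure, then $\E\|h\nu\|_T\le N^{-10}$.
\end{thm}

Until the end of the section, norms and inner products of functions are taken
in $L^2(\nu)$ unless otherwise indicated. Operators on $L^2(\nu)$ act on vector
functions coordinatewise. Put
$$
\Pi_\alpha\varphi=(\varphi,z^\alpha)z^\alpha,\qquad
M=\sum_\alpha r^{|\alpha|}\Pi_\alpha,\qquad
M'=\sum_\alpha(2r)^{|\alpha|}\Pi_\alpha.
$$
The operators $M$ and $M'$ have kernels $P_r(z\bar w)$ and $P_{2r}(z\bar w)$,
and $0\le M\le M'$. Since $\nu$ is spread,
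\begin{equation}\label{M}
\|\one\|^4\le(M\one,\one)\le N^8,\qquad
\|M\|_{\bS_2}\le\|M'\|_{\bS_2}\le e^{5r^2N}.
\end{equation}
For $\nu=\m$, the spectral decomposition of $M$ is the decomposition by degree.
The following lemma shows that it can serve as a substitute for degree in
general.

\begin{lem}\label{Mlem}
Put $\eta=e^{-60r^2N}$.

{\em(i)} If $U$ is one of the operators $z_j$, $\bar z_j$, then
$UMU^*\le r^{-1}M$.

{\em(ii)} Both $\Av z_JM\bar z_J$ and $\Av\bar z_JMz_J$ are at most
$\delta^{10}M+\eta I$.

{\em(iii)} If $u$ is a vector-valued trigonometric polynomial of degree at most
$k$ with $\|u(z)\|\le1$ on $\T^N$, then
$\|\chi_{[0,\tau]}(M)u\|^2\le r^{-k}\tau$ for $\tau>0$.
\end{lem}

\Pf We have $z^\beta\Pi_\alpha z^{-\beta}=\Pi_{\alpha+\beta}$, which implies
(i).

To prove (ii), write $z_J=z^{\beta(J)}$. The coefficient of $\Pi_\alpha$ in the
two averages is $\Av r^{|\alpha\mp\beta(J)|}$. Each index $j_i$ outside the
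support of $\alpha$ raises the degree by $1$, and each other index lowers it by
at most $1$. So if $|\alpha|\le100r^2N$, the coefficient is at most
$$
r^{|\alpha|}\Big(r+\frac{|\alpha|}{rN}\Big)^d\le r^{|\alpha|}(101r)^d
\le r^{|\alpha|}e^{-d}\le\delta^{10}r^{|\alpha|}.
$$
For the remaining $\alpha$ it is at most
$r^{|\alpha|-d}\le r^{-d}2^{-100r^2N}(2r)^{|\alpha|}$. This proves (ii), since
$r^{-d}2^{-100r^2N}\|M'\|\le\eta$ by \eqref{M}.

For a scalar trigonometric polynomial $p$ of degree at most $k$,
$$
|(p,\varphi)|^2\le\|p\|_{L^2(\m)}^2\sum_{|\alpha|\le k}|(z^\alpha,\varphi)|^2
\le r^{-k}\|p\|_{L^2(\m)}^2(M\varphi,\varphi).
$$
Taking $\varphi=\chi_{[0,\tau]}(M)p$, we get
$\|\varphi\|^2\le r^{-k}\tau\|p\|^2_{L^2(\m)}$. Summation over the coordinates
of $u$ gives (iii). $\bl$

\medskip

{\bf Proof of Theorem \ref{step}.} We truncate the operator $h$ triangularly
along the spectrum of $M$ and show that the truncation almost commutes with
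words.

{\it Step 1. Spectral blocks.} Let $k_*$ be the largest integer with
$\delta^{4k_*}\ge e^{-30r^2N}$. For $k\in\Z$, let $E_k$ be the spectral
projection of $M$ for the interval
$$
(\delta^{4k+2},\delta^{4k-2}]\quad\text{if }k<k_*,\qquad\qquad
[0,\delta^{4k_*-2}]\quad\text{if }k=k_*,
$$
and let $E_k=0$ for $k>k_*$. Then $\sum E_k=I$, and by \eqref{M}, at most $N$
of the $E_k$ are nonzero. We write $E_{\le k}$, $E_{>k}$, and so on for the
corresponding sums. Clearly,
\begin{equation}\label{EM}
E_{\le k}\le\delta^{-4k-2}M\quad(k<k_*),\qquad
\|ME_{\ge k}\|\le\delta^{4k-2}.
\end{equation}
Let $U$ be one of $z_j$, $\bar z_j$. By \eqref{EM} and Lemma \ref{Mlem}(i),
$\|E_{\ge k+2}UE_{\le k}\|^2\le r^{-1}\delta^4$. The same holds for $U^*$, and
so
\begin{equation}\label{far}
\|E_{\ge k+2}UE_{\le k}\|\le\delta,\qquad\|E_{\le k}UE_{\ge k+2}\|\le\delta.
\end{equation}

{\it Step 2. The blocks of $h$ near the diagonal.} We estimate them in the way
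that is customary for Kikuchi matrices, cf.\ \cite{WEM}. Let $k,l<k_*$ and
$|k-l|\le1$. By \eqref{EM} and Lemma \ref{Mlem}(ii),
$$
\|\Av E_kz_JE_l\bar z_JE_k\|\le\delta^{-4l-2}\big(\delta^{4k+8}+\eta\big)
\le\delta^2+e^{-30r^2N}\le2\delta^2.
$$
The same bound holds for $\Av E_l\bar z_JE_kz_JE_l$. By \eqref{M}, the ranks of
$E_k$ and $E_l$ are at most $e^{70r^2N}$. Applying \eqref{tropp} separately to
the $\gamma_J$ and the $\gamma'_J$, we obtain
$\E\|E_kGE_l\|\le4\delta\sqrt N$. Since $k$ and $l$ can be interchanged, the
same is true with $h$ in place of $G$. Put
$$
\Delta=\delta\|G\|_*+\max\big\{\|E_khE_l\|:\ k,l<k_*,\ |k-l|\le1\big\}.
$$
At most $3N$ of the terms in the maximum are nonzero, and so by \eqref{sup},
\begin{equation}\label{Delta}
\E\Delta\le N^2\delta.
\end{equation}

{\it Step 3. The triangular truncation.} Put
$$
Y=\sum_{k<l}E_khE_l=\sum_kE_khE_{>k},\qquad Q=E_{\le k_*-2}.
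$$
Then $\|Y\|\le N\|G\|_*$. For $k,l\le k_*-2$, consider
$$
E_k[Y,U]E_l=E_khE_{>k}UE_l-E_kUE_{<l}hE_l.
$$
If $k\ge l$, write $E_{>k}=E_{k+1}+E_{\ge k+2}$ and
$E_{<l}=E_{l-1}+E_{\le l-2}$. By \eqref{far}, each of the two terms on the
right has norm at most $\Delta$. If $k<l$, use $hU=Uh$ to rewrite the
right-hand side as
$$
-E_khE_{\le k}UE_l+E_kUE_{\ge l}hE_l,
$$
and write $E_{\le k}=E_k+E_{\le k-1}$ and $E_{\ge l}=E_l+E_{\ge l+1}$. Again
each term has norm at most $\Delta$. Therefore
\begin{equation}\label{QYQ}
\|Q[Y,U]Q\|\le2N\Delta.
\end{equation}

{\it Step 4. Commutators with words.} Let $g$ be a word \eqref{word} of length
$k\le T$. By the Leibniz rule,
$$
([Y,g]\one,\one)=\sum_{i=0}^{k-1}([Y,Z]u_i,v_i),\qquad
u_i=(DZ)^ia,\quad v_i=\big((ZD)^{k-1-i}\big)^*b.
$$
The functions $u_i$ and $v_i$ are trigonometric polynomials of degree at most
$T$ and are pointwise bounded by $1$. By \eqref{M}, their norms are at most
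$N^2$. By Lemma \ref{Mlem}(iii),
$$
\|(I-Q)u_i\|^2\le r^{-T}\delta^{4k_*-6}\le
e^{7r^2N}\delta^{-10}e^{-30r^2N}\le\delta^2,
$$
and likewise for $v_i$. The operator $[Y,Z]$ is an orthogonal sum of operators
$[Y,U]$. Hence, by \eqref{QYQ},
\begin{equation}\label{Yg}
|([Y,g]\one,\one)|\le T\big(2N^5\Delta+4N^2\delta\|Y\|\big)\le N^6\Delta.
\end{equation}
For $g=\one$ this inequality is trivial.

{\it Step 5. The constant function.} By Lemma \ref{Mlem}(iii),
$\|E_{>0}\one\|\le\delta$. By \eqref{M} and \eqref{EM},
$\|E_{<0}\one\|\le N^4\delta$. So $\|\one-E_0\one\|\le2N^4\delta$. Since
$YE_0=E_{<0}hE_0$ and $Y^*E_0=E_{>0}hE_0$, both $\|Y\one\|$ and
$\|h-Y^*\one\|$ are at most
$$
\|E_{\le0}h\one\|+2N^4\delta\big(\|G\|_*+\|Y\|\big)
\le\|E_{\le0}h\one\|+3N^5\Delta.
$$
Moreover, by \eqref{EM} and Lemma \ref{Mlem}(ii),
\begin{align*}
\E\|E_{\le0}h\one\|^2&\le\delta^{-2}\E(Mh,h)
=\tfrac12\delta^{-2}\Av\big((Mz_J,z_J)+(M\bar z_J,\bar z_J)\big)\\
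&\le\delta^{-2}\big(\delta^{10}N^8+\eta N^4\big)\le\delta^2.
\end{align*}
Finally,
$$
\int gh\,d\nu=([Y,g]\one,\one)+(gY\one,\one)+(g,h-Y^*\one).
$$
Using \eqref{Yg} and taking the supremum over $g$, we get
$\|h\nu\|_T\le7N^7\Delta+2N^2\|E_{\le0}h\one\|$. By \eqref{Delta}, the
expectation of this is at most $7N^9\delta+2N^2\delta\le N^{-10}$. $\bl$

\section{\bf A random Riesz product}\label{riesz}

We now accumulate many independent perturbations. The result is a measure that
words cannot tell from $\m$, although a bounded polynomial of degree $d$ can.

\begin{thm}\label{measure}
For all sufficiently large $N$ there are a probability measure $\nu$ on $\T^N$
and a function $F$, the real part of a homogeneous polynomial of degree $d$ on
$\C^N$, such that $|F(z)|\le1$ for $|z|\le\sqrt N$ and
$$
\|\nu-\m\|_T\le2N^{-3},\qquad\int F^2d\m\le N^{-1/2},\qquad
\int F^2d\nu\ge10^{-3}.
$$
\end{thm}

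Put $t=\frac15\log d$. The fact that $t$ may be this large in the next lemma
compensates for the factor $\sqrt{\log d}$ in \eqref{sup}.

\begin{lem}\label{overlap}
If $p$ is a probability density on $\T^N$ and $p\le e^{N/100}$, then
$$
\int\exp\big(tN|\theta|^d\big)\,p\,d\m\le2.
$$
\end{lem}

\Pf Put $\varepsilon=d^{-1/2}$. The set where $|\theta|\le1/2$ contributes at
most $\exp(tN2^{-d})=1+o(1)$. Hoeffding's inequality for $\re\theta$ and
$\im\theta$ gives $\m\{|\theta|>1/2\}\le4e^{-N/16}$. So the set where
$1/2<|\theta|\le1-\varepsilon$ contributes at most
$$
4\exp\big(N/100-N/16+tNe^{-\sqrt d}\big)=o(1).
$$
If $|\theta|>1-\varepsilon$, then $\re(\lambda\theta)>1-2\varepsilon$ for some
$d$th root of unity $\lambda$. Since $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$,
Markov's inequality gives
$$
\m\{\re(\lambda\theta)>1-2\varepsilon\}\le
e^{2N}\Big(\int_{-\pi}^\pi e^{-(1-\cos u)/\varepsilon}\frac{du}{2\pi}\Big)^N
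\le\big(e^2d^{-1/4}\big)^N.
$$
Thus the remaining set contributes at most $d\,(e^3d^{-1/20})^N=o(1)$. $\bl$

\medskip

{\bf Proof of Theorem \ref{measure}.} Let $L=\lfloor tN^3\rfloor$, so that
$L\le N^4$, and let $G_1,\dots,G_L$ be independent copies of $G$. Put
$h_l=N^{-1}\re G_l$ if $\|G_l\|_*\le N$, and $h_l=0$ otherwise. The $h_l$ are
symmetrically distributed and bounded by $1$ on $\T^N$. Define
$$
\nu_0=\m,\qquad\nu_l=(1+h_l)\nu_{l-1},\qquad H=h_1+\dots+h_L.
$$
The measures $\nu_l$ are positive. We check that each property we need holds
with probability $1-o(1)$.

By \eqref{cov}, \eqref{sup} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cov2}
\E\,h_l(z)h_l(w)=N^{-2}\big(\re(\theta(z\bar w)^d)+O(e^{-N/2})\big)
\end{equation}
uniformly in $z,w\in\T^N$. Hence for $l\le L$,
$$
\E\prod_{i\le l}(1+h_i(z))(1+h_i(w))\le
\tfrac32\exp\big(tN|\theta(z\bar w)|^d\big).
$$
Lemma \ref{overlap} applies to $P_r$ and to
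$P_{2r}^2/\|P_{2r}\|^2_{L^2(\m)}$, because both are bounded by $e^{9rN}$. Also,
$\|P_{2r}\|_{L^2(\m)}^2=\big(\frac{1+4r^2}{1-4r^2}\big)^N\le e^{9r^2N}$. By
Markov's inequality, a given $\nu_l$ fails to be spread with probability at
most $3N^{-8}+3e^{-r^2N}$. So all the $\nu_l$ are spread with probability
$1-o(1)$.

Since $G_l$ is independent of $\nu_{l-1}$, Theorem \ref{step} gives
$$
\E\sum_{l=1}^L\chi_{\{\nu_{l-1}\text{ is spread}\}}\|h_l\nu_{l-1}\|_T
\le LN^{-11}\le N^{-7}.
$$
Therefore $\|\nu_L-\m\|_T\le N^{-3}$ with probability $1-o(1)$. In that case
$|\nu_L(\T^N)-1|\le N^{-3}$, and $\nu=\nu_L/\nu_L(\T^N)$ satisfies
$\|\nu-\m\|_T\le2N^{-3}$.

Put $F=(12tN^2)^{-1}\re(G_1+\dots+G_L)$. The sum has the same distribution as
$\sqrt L\,G$, and $5\sqrt{LN\log d}\le12tN^2$. By \eqref{sup}, with probability
$1-o(1)$ we have $|F|\le1$ on the ball of radius $\sqrt N$, and also
$F=H/(12tN)$. Since $\E\int H^2d\m\le tN$, we have $\int F^2d\m\le N^{-1/2}$
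with probability $1-o(1)$.

Finally, fix $z\in\T^N$ and change the probability measure by the density
$\prod_l(1+h_l(z))$. The variables $h_l(z)$ remain independent. By symmetry,
their new first and second moments both equal the old second moment, which is
$N^{-2}(1+o(1))$ by \eqref{cov2}. So $H(z)$ has new mean $tN(1+o(1))$ and new
variance at most $tN(1+o(1))$. Chebyshev's inequality and integration in $z$
give
$$
\E\,\nu_L\{H<tN/2\}=o(1).
$$
Thus with probability $1-o(1)$ we have $F\ge1/24$ on a set of $\nu$-measure at
least $2/3$, and then $\int F^2d\nu\ge10^{-3}$. $\bl$

\section{\bf Sharpness of the upper estimates}\label{sharp}

In this section we combine Theorems \ref{words} and \ref{measure} and return
from the torus to $\R^n$.

\begin{thm}\label{lower}
There is an absolute constant $c>0$ with the following property. For every
$n\ge1$ and $\sigma>0$ there are a real function $f\in\Es$ with $|f|\le1$ and
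distinct $n$-tuples $A$, $B$ of commuting self-adjoint matrices of size at most
$3^n$ such that
$$
\|f(A)-f(B)\|\ge c\,\frac{n^{3/2}}{\log(n+1)}\,\sigma
\max_{1\le j\le n}\|A_j-B_j\|.
$$
\end{thm}

\Pf By dilation, one value of $\sigma$ for each $n$ is enough. For $n$ below
any fixed bound, the function $\cos x_1$ and scalar tuples will do. So let $n$
be large, put $N=\lfloor n/2\rfloor$, and take $F$ and $\nu$ from Theorem
\ref{measure}.

We first discretize $\m$ and $\nu$. The number of $\alpha\in\Z^N$ with
$|\alpha|\le N$ is at most $2^N\sum_\alpha2^{-|\alpha|}=6^N$. If $\lambda'$ is
the empirical measure of $7^N$ independent points with distribution $\lambda$,
then
$$
\E\sum_{|\alpha|\le N}\Big|\int z^\alpha d(\lambda'-\lambda)\Big|^2\le(6/7)^N.
$$
For a suitable choice of the points, therefore,
$|\int g\,d(\lambda'-\lambda)|\le(6/7)^{N/2}$ for all trigonometric polynomials
$g$ of degree at most $N$ with $|g|\le1$. These include $F^2$ and all words of
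length at most $T$. Let $\mu'$ and $\nu'$ be obtained in this way from $\m$ and
$\nu$. Then
$$
\int F^2d\nu'\ge10^{-3}-o(1),\qquad\int F^2d\mu'=o(1),\qquad
T\|\nu'-\mu'\|_T=o(1).
$$
By Theorem \ref{words}, inequality \eqref{kappa} fails for
$\varkappa=10^{-7}T$. So on the space $L^2((\mu'+\nu')/2)$, whose dimension is
at most $2\cdot7^N\le3^n$, there is a self-adjoint $X$ with
\begin{equation}\label{X}
\|[F,X]\|>10^{-7}T\max_j\|[z_j,X]\|.
\end{equation}

Identify $\R^{2N}$ with $\C^N$ and put
$$
f(x)=F(\sqrt N\,x)\left(\frac{\sin(\pi|x|/2)}{|x|}\right)^d.
$$
By homogeneity, $|F(\sqrt Nx)|\le|x|^d$, and so $|f|\le1$. By the
Paley--Wiener--Schwartz theorem, the spectrum of $\sin(\pi|x|/2)/|x|$ lies in
the ball of radius $\pi/2$. Multiplication by a polynomial does not enlarge the
spectrum. Hence $f\in\Es$ with $\sigma=\pi d/2$. (If $n$ is odd, $f$ does not
depend on $x_n$, and we take $A_n=0$.) Put
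$$
A_{2j-1}=N^{-1/2}\re z_j,\qquad A_{2j}=N^{-1/2}\im z_j,\qquad
B_k=e^{\ii\tau X}A_ke^{-\ii\tau X}.
$$
The joint spectrum of $A$ lies on the unit sphere, so $f(A)=F$ and
$f(B)=e^{\ii\tau X}Fe^{-\ii\tau X}$. Thus
$\tau^{-1}\|f(A)-f(B)\|\to\|[F,X]\|$ as $\tau\to0+$. Since $X$ is self-adjoint,
$\|A_k-B_k\|\le\tau N^{-1/2}\max_j\|[z_j,X]\|$. For small $\tau>0$, \eqref{X}
now gives
$$
\|f(A)-f(B)\|>10^{-7}T\sqrt N\max_k\|A_k-B_k\|.
$$
This proves the theorem, because $T\sqrt N/\sigma$ has order $n^{3/2}/\log n$.
$\bl$

\medskip

The same example settles several variants of the problem. Below, $\asymp$ means
equality up to factors that are bounded above and below for $n\ge2$.

\begin{cor}\label{variants}
{\em(i)} The least $C_n$ such that every $f\in\Es$ has a representation
\eqref{rep} with $\|\Psi_j\|_\fM\le C_n\sigma\|f\|_{L^\infty}$ satisfies
$C_n\asymp\sqrt n/\log n$.

{\em(ii)} If $\max_j\|A_j-B_j\|$ in \eqref{main} is replaced with
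$$
\max_{|\xi|=1}\Big\|\sum_j\xi_j(A_j-B_j)\Big\|\qquad\text{or with}\qquad
\Big\|\sum_j(A_j-B_j)^2\Big\|^{1/2},
$$
then the best constant is $\asymp n/\log n$.

{\em(iii)} For $p\ge n$, the best constant in the $\bS_p$ version of
\eqref{main} is $\asymp n^{3/2}/\log n$, uniformly in $p$.

{\em(iv)} Fix $q\in(1,2]$. For functions with spectrum in the $\ell^q$ ball of
radius $\sigma$, the best constant in \eqref{main} is
$\asymp n^{2-1/q}/\log n$.

{\em(v)} Fix a function $w$ as in Subsection {\em2.1} that equals $1$ near the
point $1$. The best constant in
$\|f(A)-f(B)\|\le C\|f\|_{B^1_{\infty,1}}\max_j\|A_j-B_j\|$ is
$\asymp n^{3/2}/\log n$.
\end{cor}

\Pf (i) Use Theorem \ref{formula} and the inequality $c_n\le nC_n$.

(ii) The first quantity does not exceed the second, and the second does not
exceed $\sqrt n\max_j\|A_j-B_j\|$. So the lower estimate follows from Theorem
\ref{lower}. The upper one follows from \eqref{up1}, since $\E|\gamma|^2=n$.

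(iii) Use \eqref{up2}, Theorem \ref{lower}, and the inequalities
$\|X\|\le\|X\|_{\bS_p}\le3\|X\|$ for matrices of size at most $3^n$.

(iv) The unit ball $K$ of $\ell^q$ lies between the Euclidean balls of radii
$n^{1/2-1/q}$ and $1$. The first inclusion gives the lower estimate. For the
upper one, apply Theorem \ref{formula} with $\omega=\sqrt{q'}\,n^{1/q'}$, where
$q'=q/(q-1)$.

(v) The upper estimate is Corollary \ref{besov}. For the lower one, take the
example of Theorem \ref{lower} in $n-1$ variables with a small fixed $\sigma$,
multiply $f$ by $e^{\ii x_n}$, and put $A_n=B_n=0$. Then $w(|\xi|)=1$ near the
spectrum of the new function, and so its Besov norm is at most $1$. $\bl$

\medskip

{\bf Remark.} The constant $c$ produced by our proof is very small. We do not
know whether $c_nn^{-3/2}\log n$ has a limit, and we do not determine here the
order of the best $\bS_p$ constant for $1<p<n$.

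\section{\bf Estimates in the trace norm}\label{trs}

By Theorem \ref{lower}, the factor $\sqrt n/\log(n+1)$ in \eqref{up2} is needed
for the operator norm. In this last section we remove it for the trace norm. In
view of Corollary \ref{variants}(i), this cannot be done by choosing better
Schur multipliers. Our argument is nonlinear: it reduces the problem to $\bS_2$
by taking square roots.

\begin{thm}\label{trace}
Let $f\in\Es$, let $A$ and $B$ be $n$-tuples of commuting self-adjoint
operators, and let $R$ be a bounded operator with $A_jR-RB_j\in\bS_1$,
$1\le j\le n$. Then
$$
\|f(A)R-Rf(B)\|_{\bS_1}\le\const\sigma\|f\|_{L^\infty}
\sum_{j=1}^n\|A_jR-RB_j\|_{\bS_1}.
$$
The best constant in the $\bS_1$ version of \eqref{main} has exact order $n$.
\end{thm}

We use the Powers--St\o rmer inequality \cite{PS},
$\|x^{1/2}-y^{1/2}\|_{\bS_2}^2\le\|x-y\|_{\bS_1}$ for $x,y\ge0$, and the
Araki--Yamagami inequality \cite{AY},
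$\||x|-|y|\|_{\bS_2}\le\sqrt2\|x-y\|_{\bS_2}$. They imply the following known
estimate (cf.\ \cite{Ri}) for self-adjoint $a,b\in\bS_1$:
\begin{equation}\label{root}
\|a_+^{1/2}-b_+^{1/2}\|_{\bS_2}^2\le8\|a-b\|_{\bS_1}.
\end{equation}
Indeed, let $\varepsilon=\|a-b\|_{\bS_1}$, and let $P$ and $Q$ be the support
projections of $a_+$ and $b_+$. Then
$\trace a_+(I-Q)\le\trace P(a-b)(I-Q)\le\varepsilon$, and similarly
$\trace a_-Q\le\varepsilon$. Hence
$\|a_+^{1/2}-a_+^{1/2}Q\|_{\bS_2}^2\le\varepsilon$ and
$\|Qa_+Q-b_+\|_{\bS_1}\le2\varepsilon$. So $(Qa_+Q)^{1/2}$ is within
$\sqrt{2\varepsilon}$ of both $a_+^{1/2}$ and $b_+^{1/2}$ in $\bS_2$.

Fix an $n$-tuple $A$ of bounded commuting self-adjoint operators, and put
$$
\alpha_\xi X=e^{\ii\sum\xi_jA_j}Xe^{-\ii\sum\xi_jA_j},\qquad
\cH_tX=\E\,\alpha_{\sqrt t\gamma}X,
$$
$$
S(X)=\sum_j\|[A_j,X]\|_{\bS_1},\qquad
\|\nabla X\|^2=\sum_j\|[A_j,X]\|_{\bS_2}^2.
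$$
The transformers $\cH_t$ form a semigroup, and they increase neither the trace
norm nor $S$. Since
$\|\alpha_\xi X-X\|_{\bS_1}\le\sum|\xi_j|\,\|[A_j,X]\|_{\bS_1}$, and by
Gaussian integration by parts,
\begin{equation}\label{heat}
\|X-\cH_tX\|_{\bS_1}\le\sqrt t\,S(X),\qquad
\ii\sqrt t\,[A_j,\cH_tX]=\E\,\gamma_j\alpha_{\sqrt t\gamma}X.
\end{equation}

\begin{lem}\label{factor}
Let $Y=Y^*\in\bS_1$ and $t>0$. Then $\cH_tY=U_+^2-U_-^2$, where $U_\pm\ge0$,
$$
\|U_\pm\|_{\bS_2}^2\le\|Y\|_{\bS_1}\qquad\text{and}\qquad
\|\nabla U_\pm\|^2\le\const t^{-1/2}S(Y).
$$
\end{lem}

\Pf Put $U_\pm=(\cH_tY_\pm)^{1/2}$. Only the last inequality needs proof, and
we give it for $U=U_+$. Let $W_\gamma=\alpha_{\sqrt t\gamma}(Y_+^{1/2})$, so
that $U^2=\E W_\gamma^2$. Fix $j$, let $\gamma'$ be $\gamma$ with the sign of
$\gamma_j$ reversed, and put $K_\gamma=\gamma_j(W_\gamma-W_{\gamma'})$. Then
$K_{\gamma'}=K_\gamma=K_\gamma^*$, and by \eqref{root},
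$$
\E\|K_\gamma\|_{\bS_2}^2\le16\sqrt t\;\E|\gamma_j|^3\,\|[A_j,Y]\|_{\bS_1}.
$$
By \eqref{heat},
$$
2\ii\sqrt t\,[A_j,U^2]=\E\,\gamma_j(W_\gamma^2-W_{\gamma'}^2)
=\E(W_\gamma K_\gamma+K_\gamma W_\gamma).
$$
The operator $v\mapsto W_\gamma v$, with values in the space of square
integrable random vectors, has modulus $U$. Its polar decomposition shows that
$\E W_\gamma K_\gamma=UK$ for an operator $K$ with
$\|K\|^2_{\bS_2}\le\E\|K_\gamma\|_{\bS_2}^2$. So $V=2\ii\sqrt t\,[A_j,U]$
satisfies
$$
UV+VU=UK+K^*U.
$$
Take an orthonormal basis of eigenvectors of $U$, with eigenvalues
$\lambda_k\ge0$. If $\lambda_k+\lambda_l>0$, the last equation gives
$|V_{kl}|\le\max\{|K_{kl}|,|K_{lk}|\}$. If $\lambda_k=\lambda_l=0$, then
$V_{kl}=0$ because $V$ is a commutator with $U$. Hence
$\|[A_j,U]\|_{\bS_2}^2\le(2t)^{-1}\|K\|_{\bS_2}^2$, and it remains to sum over
$j$. $\bl$

\medskip

{\bf Proof of Theorem \ref{trace}.} We may assume that $f$ is real and
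$\sigma=\|f\|_{L^\infty}=1$. Passing to the tuple $A\oplus B$ and the operator
$\left(\begin{smallmatrix}0&R\\R^*&0\end{smallmatrix}\right)$, we see that it
suffices to prove $\|[f(A),X]\|_{\bS_1}\le\const$ for bounded self-adjoint $X$
with $S(X)\le1$. We may also assume that $A$ is bounded. Indeed, we can compress
$X$ to the spectral subspaces of $A$ for large balls and use the lower
semicontinuity of the trace norm.

Put $F_j=(\partial f/\partial x_j)(A)$, and consider the transformer
$$
\cR Y=[f(A),Y]-\sum_jF_j[A_j,Y],
$$
which commutes with $\cH_t$. By \eqref{heat},
$$
\|[f(A),X]\|_{\bS_1}\le2\|X-\cH_1X\|_{\bS_1}+S(\cH_1X)+\|\cR\cH_1X\|_{\bS_1}
\le3+\|\cR\cH_1X\|_{\bS_1}.
$$
So we have to estimate $\cR\cH_1X$.

On $\bS_2$, left and right multiplications by the $A_j$ form a commuting
self-adjoint $2n$-tuple; call its coordinates $(x,y)$. In its functional
calculus, $\cH_\tau$ corresponds to $e^{-\tau|x-y|^2/2}$, and $\cR$ corresponds
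to $f(x)-f(y)-(\nabla f(x),x-y)$. By Bernstein's inequality, the latter is at
most $\min\{2|x-y|,|x-y|^2\}$ in modulus, and
$|\nabla f(x)-\nabla f(y)|\le\min\{2,|x-y|\}$. Therefore, for $U\in\bS_2$,
$$
\|\cR U\|_{\bS_2}\le2\|\nabla U\|,\qquad
\|\cH_\tau\cR U\|_{\bS_2}\le\tau^{-1/2}\|\nabla U\|,
$$
$$
\E\|\alpha_{\sqrt\tau\gamma}U-U\|_{\bS_2}^2\le\tau\|\nabla U\|^2,\qquad
\sum_j\|[F_j,U]\|_{\bS_2}^2\le\min\big\{4\|U\|_{\bS_2}^2,\|\nabla U\|^2\big\}.
$$
We apply these inequalities to the identity
$$
\cR(U^2)=(\cR U)U+U(\cR U)-\sum_j[F_j,U][A_j,U].
$$
The Cauchy--Schwarz inequality gives at once
\begin{equation}\label{R1}
\|\cR(U^2)\|_{\bS_1}\le6\|U\|_{\bS_2}\|\nabla U\|.
\end{equation}
Next,
$$
\cH_\tau\big((\cR U)U\big)=(\cH_\tau\cR U)U+
\E\,(\alpha_{\sqrt\tau\gamma}\cR U)(\alpha_{\sqrt\tau\gamma}U-U),
$$
and similarly for $U(\cR U)$. Hence
\begin{equation}\label{R2}
\|\cH_\tau\cR(U^2)\|_{\bS_1}\le2\tau^{-1/2}\|U\|_{\bS_2}\|\nabla U\|
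+(4\sqrt\tau+1)\|\nabla U\|^2.
\end{equation}

Let $t\ge1$ and $\tau=t^{1/3}$. Put $Y=X-\cH_tX$ and $Y'=Y-\cH_\tau Y$. By
\eqref{heat},
$$
\|Y\|_{\bS_1}\le\sqrt t,\quad S(Y)\le2,\qquad
\|Y'\|_{\bS_1}\le2\sqrt\tau,\quad S(Y')\le4.
$$
We have $\cH_tX-\cH_{2t}X=\cH_\tau\cH_tY+\cH_tY'$. Apply Lemma \ref{factor} to
$Y$ and to $Y'$, and use \eqref{R2} for the first term and \eqref{R1} for the
second. This gives
$$
\|\cR(\cH_tX-\cH_{2t}X)\|_{\bS_1}\le
\const\big(\tau^{-1/2}+(\tau/t)^{1/2}+(\tau/t)^{1/4}\big)\le\const t^{-1/6}.
$$
By \eqref{heat}, $\|[A_j,\cH_tX]\|\le t^{-1/2}\|X\|$. So by Theorem
\ref{upper}, $\cR\cH_tX\to0$ in the operator norm as $t\to\infty$. Summing over
$t=1,2,4,\dots$, we obtain $\|\cR\cH_1X\|_{\bS_1}\le\const$, as required.

It remains to show that the order $n$ is attained. Take $f(x)=\cos|x|$, for
which $\sigma=1$. Let $A_j$ be $\pi$ times the $j$th coordinate projection on
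$\C^n$, and let $B_j=0$. Then $\|f(A)-f(B)\|_{\bS_1}=2n$, while
$\|A_j-B_j\|_{\bS_1}=\pi$ for every $j$. $\bl$

\end{document}
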